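\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\NN{{\mathcal N}}
\newcommand\MM{{\mathcal M}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Cl{{\mathrm{Cl}}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\disc{{\mathrm{disc}}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fP{{\mathfrak P}}
\newcommand\fz{{\mathfrak z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A lower bound in Shafarevich's theorem]{A nearly exponential lower bound in Shafarevich's theorem for elliptic curves}
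\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large $s$ we construct a number field and a set of at most $s$ of its places, including the infinite and the ramified ones, such that the elliptic curves with good reduction outside this set fall into at least $\exp(cs/(\log s\log\log s))$ geometric isogeny classes. We do not reach the order $\exp(cs)$, but we reduce it to a condition on small primes in fields of bounded root discriminant.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field of degree $d$, and let $D$ be the absolute value of its discriminant. Let $S$ be a finite set of places of $K$ which includes the infinite ones, and let $\NN(S)$ be the product of the norms of its finite places. We write $e(K,S)$ for the number of $\bar\Q$-isogeny classes of elliptic curves over $K$ with good reduction outside $S$. The number of $j$-invariants of these curves is at least $e(K,S)$.

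Shafarevich's theorem \cite[Theorem IX.6.1]{Sil} says that there are only finitely many such curves. One can count the possible $2$-division fields and then apply Evertse's bound \cite{Ev} for the $S$-unit equation $x+y=1$ in each of them. This standard argument gives
\begin{equation}\label{upper}
e(K,S)\le (2D\,\NN(S))^{C}
\end{equation}
with an absolute constant $C$. Over $\Q$, small explicit exponents were found by Brumer and Silverman \cite{BS} and by Helfgott and Venkatesh \cite{HV}.

Much less is known in the other direction. The quadratic twists of a single curve are already exponentially many in $s=|S|$, but they all have the same $j$-invariant. The problem is to decide how much of this growth remains when twists are identified.

Solutions of the $S$-unit equation give curves in Legendre form. Erd\H os, Stewart and Tijdeman \cite{EST} found sets of $s$ rational primes with more than $\exp(s^{1/2-\epsilon})$ solutions, and conjectured that the right exponent over $\Q$ is $2/3$. Later, Konyagin and Soundararajan \cite{KS} obtained $\exp(s^{2-\sqrt2-\epsilon})$ solutions. This yields the largest number of $j$-invariants that we have found in the literature.

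Recently, fields of large degree and small discriminant were used to disprove the unit distance conjecture; see \cite{ABG,Sa}. With such fields, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} showed that unit equations can have exponentially many solutions. Their equations have a large number of unknowns, and they do not give elliptic curves.

Here we show that, when the field is allowed to vary, the growth is exponential up to logarithmic factors in the exponent. Our main result is the following.

\begin{theorem}\label{main1}
There is an absolute constant $c>0$ with the following properties.

{\rm (i)} For every sufficiently large $s$, there are a number field $K$ with $\log D\le s$ and a set $S$ of at most $s$ places of $K$, including the infinite places and the places ramified over $\Q$, such that
$$
e(K,S)\ge \exp\left(\frac{c\,s}{\log s\,\log\log s}\right).
$$

{\rm (ii)} For every sufficiently large $X$, there are $K$ and $S$ such that $D\,\NN(S)\le X$ and
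$$
e(K,S)\ge \exp\left(\frac{c\,\log X}{\log\log X\,(\log\log\log X)^{2}}\right).
$$
\end{theorem}

The conditions on the discriminant and on the ramified places prevent us from hiding bad reduction in the ramification of $K$. Part (ii) should be compared with \eqref{upper}.

Theorem \ref{main1} follows from an explicit inequality which holds in every number field containing a primitive cube root of unity $\omega$. For a finite set $T$ of prime ideals of $K$, put
$$
\Sigma(T)=\sum_{\fp\in T}(\NN\fp)^{-1/4}.
$$

\begin{theorem}\label{main2}
Assume that $\omega\in K$. Let $Y\ge 3$, and let $T$ be a set of prime ideals of $K$ which do not divide $6$ and have norm at most $Y$. Then there is a non-zero integral ideal $\fz$ with
$$
\NN\fz\le 21^{d}D^{3/2}\NN(T)^{1/4}
$$
such that, if $S$ consists of $T$, the infinite places and the prime divisors of $6\fz$, then
$$
e(K,S)\ge \frac{\exp(\Sigma(T)/2)}{(3600\log Y)^{d}\,D^{4}}.
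$$
\end{theorem}

The proof attaches a cubic extension of $K$ to each of many squarefree products $\fm$ of primes of $T$, by taking the cube root of a relative unit. A short integer of this extension defines an elliptic curve. Away from $6$, the discriminant of the curve is $\fm\fz^{2}$, where the norm of $\fz$ is at most of the order $(\NN\fm)^{1/4}$. So many ideals $\fm$ share the same $\fz$. The choice of a popular cofactor is the device of \cite{EST,KS}, and the use of fields of large degree with many small primes follows \cite{ABG,BSSZ,Sa}.

We fall short of a lower bound $\exp(cs)$, and we do not know whether it holds. The next theorem gives a sufficient condition for it.

\begin{theorem}\label{main3}
Fix $Y\ge3$. Assume that there are fields $K\ni\omega$ of arbitrarily large degree, and sets $T$ as in Theorem \ref{main2}, with
\begin{equation}\label{tower}
\Sigma(T)\ge 8\log D+2d\log(3600\log Y)+2d.
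\end{equation}
Then for arbitrarily large $s$ the lower bound in Theorem \ref{main1} {\rm (i)} can be replaced by $\exp(c's)$, where $c'>0$ depends only on $Y$.
\end{theorem}

We discuss condition \eqref{tower} in Section \ref{bounded}. Theorems \ref{main1} and \ref{main2} are unconditional.

\section{Notations and conventions}
All number fields lie in a fixed algebraic closure $\bar\Q\subset\C$. For a number field $F$, we write $\OO_F$ for its ring of integers, $D_F$ for the absolute value of its discriminant, $\Cl(F)$ for its class group and $\zeta_F$ for its zeta function. The letters $d$, $D$ and $h$ always denote the degree, the absolute discriminant and the class number of $K$.

The absolute norm of an ideal $\fa$ is $\NN\fa$. For a finite set $T$ of prime ideals, $\NN(T)$ is the product of their norms. The order of an ideal or of a number at a prime $\fp$ is denoted by $v_\fp$. For an extension $L/K$, we write $\mathfrak D_{L/K}$ for the different and $\fd_{L/K}$ for the relative discriminant. Thus $\NN\fd_{L/K}=\NN\mathfrak D_{L/K}$ and
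\begin{equation}\label{DL}
D_L=D^{[L:K]}\,\NN\fd_{L/K}.
\end{equation}

The letter $p$ is reserved for rational primes, and $\pi(y)$ is the number of primes $p\le y$. The constants implied by $\ll$ and $\gg$ are absolute, unless a subscript indicates a dependence.

\section{Preparations}

\subsection{Ideals and differents}
A comparison of Euler products gives, for real $\sigma>1$,
\begin{equation}\label{zeta}
\zeta_K(\sigma)\le\zeta(\sigma)^{d}\le\left(1+\frac1{\sigma-1}\right)^{d}.
\end{equation}
By Minkowski's bound, every ideal class contains an integral ideal of norm at most $\sqrt D$. Hence
\begin{equation}\label{class}
h\le \sum_{\fa}\frac{D}{(\NN\fa)^{2}}=D\,\zeta_K(2)\le 2^{d}D.
\end{equation}

We also need the classical estimate for the different \cite[Chapter III, Section 6]{Se}. If a prime $\fP$ of $L$ has ramification index $r$ over a subfield $F$, then
\begin{equation}\label{diff}
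v_\fP(\mathfrak D_{L/F})\le r-1+v_\fP(r),
\end{equation}
and the left-hand side equals $r-1$ when the ramification is tame.

\subsection{Division fields and isogenies}
Let $E$ be an elliptic curve over $K$ with $\Gal(K(E[2])/K)\cong S_3$. We denote by $M(E)$ the unique quadratic extension of $K$ inside $K(E[2])$.

\begin{lemma}\label{isog}
Let $E$ and $E'$ be two such curves. If they are isogenous over $\bar\Q$, then $M(E)=M(E')$.
\end{lemma}
\begin{proof}
Suppose first that $E$ has no complex multiplication. Then $\mathrm{Hom}_{\bar\Q}(E,E')$ is infinite cyclic, and $\Gal(\bar\Q/K)$ acts on a generator $\varphi$ by signs. So $\ker\varphi\cap E[2]$ is Galois stable. It is not all of $E[2]$, because $\varphi$ is not divisible by $2$. As $S_3$ acts irreducibly on $E[2]$, this subgroup is trivial. Thus $\varphi$ induces an isomorphism $E[2]\to E'[2]$, which is Galois equivariant because signs act trivially on points of order $2$. Therefore $K(E[2])=K(E'[2])$.

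Suppose now that $E$ has complex multiplication by an order in the imaginary quadratic field $F$. Then so does $E'$. The endomorphisms of $E$ are defined over $KF$, so $\Gal(\bar\Q/KF)$ acts on $E[2]$ through an abelian group \cite[Section 4]{ST}. This group has index at most $2$ in $S_3$, so it is $A_3$. It follows that $M(E)=KF$, and likewise $M(E')=KF$.
\end{proof}

\subsection{Ring class fields}
For $n\ge1$, let $K_n$ be the ring class field of $k=\Q(\omega)$ of conductor $3^{n}$.

\begin{proposition}\label{ring}
The field $K=K_n$ has the following properties.

{\rm (i)} It is Galois over $\Q$, of degree $d=2\cdot3^{n-1}$, and unramified at every prime $p\ne3$.

{\rm (ii)} Above each prime $p\equiv2\pmod 3$ there are $d/2$ primes of $K$, each of norm $p^{2}$.

{\rm (iii)} We have $D\le(3d)^{d}$.
\end{proposition}
\begin{proof}
(i) See \cite[Theorem 7.24 and Section 9.A]{Cox}.

(ii) Such a prime $p$ is inert in $k$. The prime ideal $p\OO_k$ is generated by a rational integer prime to $3$, so it is trivial in the ring class group. Hence it splits completely in $K/k$.

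(iii) Let $\fP$ be a prime of $K$ above $3$, and let $r=v_\fP(3)$. Since $K/\Q$ is Galois, $r$ divides $d$. By \eqref{diff}, we have $v_\fP(\mathfrak D_{K/\Q})\le v_\fP(3d)$. So $\mathfrak D_{K/\Q}$ divides $3d$, and we take norms.
\end{proof}

\section{Cubic extensions from relative units}\label{units}
In this section we assume that $\omega\in K$; in particular, $K$ is totally complex. Building cubic fields from units of quadratic fields is classical, and underlies Scholz's reflection theorem \cite{Sch}. We need a relative version with a uniform bound for the discriminant.

We call an integral ideal $\fm$ of $K$ \emph{admissible} if it is squarefree, prime to $6$, different from $\OO_K$, and its class is a square in $\Cl(K)$. For each admissible $\fm$, we choose $\mu\in K^{*}$ and a fractional ideal $\fa$ with $\mu\OO_K=\fm\fa^{2}$, and we put
$$
M_\fm=K(\sqrt\mu).
$$
A prime of $K$ not dividing $6$ ramifies in $M_\fm$ exactly when it divides $\fm$. Hence the fields $M_\fm$ are pairwise distinct quadratic extensions of $K$.

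\begin{proposition}\label{cubic}
For every admissible $\fm$, there is a cubic field extension $L/K$ with the following properties.

{\rm (i)} The Galois closure of $L/K$ has group $S_3$ and contains $M_\fm$.

{\rm (ii)} We have $\fd_{L/K}=\fm\mathfrak c$, where every prime factor of the integral ideal $\mathfrak c$ divides $6$, and $\NN\mathfrak c\le 6^{6d}$.
\end{proposition}
\begin{proof}
Write $M=M_\fm$, and let $U$ be the group of units of $M$ whose norm to $K$ is $1$. The unit groups of $M$ and $K$ have ranks $d-1$ and $d/2-1$. So $U$ is finitely generated of positive rank, and we can choose $\varepsilon\in U\setminus U^{3}$.

The unit $\varepsilon$ is not a cube in $M$. Indeed, if $\varepsilon=\eta^{3}$, then $\eta$ is a unit and its norm $\xi\in K$ satisfies $\xi^{3}=1$. The unit $\xi\eta$ then has norm $\xi^{3}=1$ and cube $\varepsilon$, contrary to the choice of $\varepsilon$. In particular, $\varepsilon\ne\pm1$.

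Let $\rho^{3}=\varepsilon$ and $H=M(\rho)$, so that $[H:M]=3$. Put $t=\varepsilon+\varepsilon^{-1}\in\OO_K$ and
$$
g(x)=x^{3}-3x-t.
$$
The roots of $g$ are the numbers $\omega^{i}\rho+(\omega^{i}\rho)^{-1}$ for $i=0,1,2$, and they lie in $H$. None of them lies in $K$, since otherwise some $\omega^{i}\rho$ would have degree at most $2$ over $M$. So $g$ is irreducible over $K$. Its discriminant is
$$
-27(t^{2}-4)=\left(3\sqrt{-3}\,(\varepsilon-\varepsilon^{-1})\right)^{2}.
$$
Here $\sqrt{-3}\in K$, while the non-trivial automorphism of $M/K$ changes the sign of the non-zero number $\varepsilon-\varepsilon^{-1}$. Thus the square root of the discriminant generates $M$. Consequently $H$ is the splitting field of $g$, and $\Gal(H/K)\cong S_3$. We take $L=K(\rho+\rho^{-1})$, and (i) is proved.

The polynomial $x^{3}-\varepsilon$ has discriminant $-27\varepsilon^{2}$, so $H/M$ is unramified at the primes not dividing $3$. Let $\fp\nmid6$ be a prime of $K$. Then an inertia group above $\fp$ in $\Gal(H/K)$ maps isomorphically onto the inertia group of $\fp$ in $\Gal(M/K)$. It is therefore trivial if $\fp\nmid\fm$, and generated by a transposition if $\fp\mid\fm$. In the second case $\fp\OO_L=\fP^{2}\fP'$ and the ramification is tame. In both cases we obtain $v_\fp(\fd_{L/K})=v_\fp(\fm)$.

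Finally, let $\fP\mid6$ be a prime of $L$, with ramification index $r$ over $K$. Then $r\le v_\fP(6)$ and $r\mid6$, so \eqref{diff} gives $v_\fP(\mathfrak D_{L/K})\le v_\fP(36)$. Hence $\NN\mathfrak c\le\NN(36\OO_L)=6^{6d}$.
\end{proof}

\section{Minkowski's inequality}
We now choose a generator of small index in a cubic extension. The argument is the one used by Hunter and, in the relative case, by Martinet \cite{Ma}. We give it in full, because the dependence on $d$ and $D$ is essential here.

\begin{proposition}\label{mink}
Let $L/K$ be a cubic extension of number fields. There is $\theta\in\OO_L$ with $L=K(\theta)$ whose minimal polynomial $f\in\OO_K[x]$ satisfies
$$
\disc(f)\,\OO_K=\fz^{2}\,\fd_{L/K},\qquad
\NN\fz\le 2^{d/2}D^{3/2}(\NN\fd_{L/K})^{1/4}
$$
for some non-zero integral ideal $\fz$ of $K$.
\end{proposition}
\begin{proof}
We give $L\otimes_\Q\R$ the Euclidean norm $\|x\|^{2}=\sum_{\iota}|\iota(x)|^{2}$, where $\iota$ runs over the $3d$ embeddings of $L$ in $\C$. The lattice $\OO_L$ has covolume $D_L^{1/2}$. It meets the subspace $K\otimes_\Q\R$ in $\OO_K$, whose covolume in this subspace is $3^{d/2}D^{1/2}$. The orthogonal projection onto the complement of the subspace is
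$$
P(x)=x-\tfrac13\Tr_{L/K}(x).
$$
By \eqref{DL}, the image $P(\OO_L)$ is a lattice of rank $2d$ and covolume
$$
V=\frac{D_L^{1/2}}{3^{d/2}D^{1/2}}=3^{-d/2}D\,(\NN\fd_{L/K})^{1/2}.
$$
Minkowski's theorem, applied to a cube, gives $\theta\in\OO_L$ with
$$
0<\|P(\theta)\|^{2}\le 2d\,V^{1/d}.
$$
As $P(\theta)\neq0$, we have $\theta\notin K$, and so $L=K(\theta)$.

For an embedding $\tau$ of $K$, let $\theta_{\tau,1},\theta_{\tau,2},\theta_{\tau,3}$ be the images of $\theta$ under the embeddings of $L$ which extend $\tau$, and let $m_\tau$ be their mean. Then
$$
\sum_\tau\sum_{i<j}|\theta_{\tau,i}-\theta_{\tau,j}|^{2}
=3\sum_\tau\sum_{i}|\theta_{\tau,i}-m_\tau|^{2}=3\|P(\theta)\|^{2}.
$$
The sum on the left has $3d$ terms, and their product is the norm of $\disc(f)\OO_K$. By the inequality of the arithmetic and geometric means,
$$
\NN(\disc(f)\OO_K)\le\left(\frac{\|P(\theta)\|^{2}}{d}\right)^{3d}\le 8^{d}V^{3}
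\le 2^{d}D^{3}(\NN\fd_{L/K})^{3/2},
$$
where we used $8\cdot3^{-3/2}<2$. Let $\fz$ be the index ideal of $\OO_K[\theta]$ in $\OO_L$. Then $\disc(f)\OO_K=\fz^{2}\fd_{L/K}$ by \cite[Chapter III, Section 2]{Se}, and the bound for $\NN\fz$ follows.
\end{proof}

\section{The case of a general field}
In this section $K$, $Y$ and $T$ are as in Theorem \ref{main2}.

\subsection{Construction of the curves}
Put
$$
B=21^{d}D^{3/2}.
$$
Let $\fm$ be an admissible ideal. Take $L$ from Proposition \ref{cubic}, and then $f$ and $\fz=\fz(\fm)$ from Proposition \ref{mink}. Since $2^{1/2}\cdot6^{3/2}<21$, we have
\begin{equation}\label{z}
\NN\fz(\fm)\le B\,(\NN\fm)^{1/4}.
\end{equation}
Consider the elliptic curve
$$
E_\fm:\quad y^{2}=f(x).
$$
This equation has coefficients in $\OO_K$, and its discriminant $16\,\disc(f)$ generates the ideal $16\,\mathfrak c\,\fm\,\fz(\fm)^{2}$. So $E_\fm$ has good reduction at every prime not dividing $6\,\fm\,\fz(\fm)$.

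The field $K(E_\fm[2])$ is the Galois closure of $L/K$. Hence its Galois group is $S_3$, and $M(E_\fm)=M_\fm$. By Lemma \ref{isog}, distinct admissible ideals give curves which are not isogenous over $\bar\Q$.

\subsection{Counting admissible ideals}
Let $\MM$ be the set of admissible ideals whose prime factors all belong to $T$, and put
$$
\sigma=1+\frac1{\log Y}.
$$
Since $Y\ge3$, we have $1<\sigma<2$.

\begin{lemma}\label{count}
We have
$$
1+\sum_{\fm\in\MM}(\NN\fm)^{-\sigma/4}\ge\frac{\exp(\Sigma(T)/2)}{2^{d}D}.
$$
\end{lemma}
\begin{proof}
Let $h_2\le h$ be the order of $\Cl(K)/\Cl(K)^{2}$, and let $\chi$ run over the characters of this group. By orthogonality, the left-hand side equals
$$
\frac1{h_2}\sum_\chi\prod_{\fp\in T}\left(1+\chi(\fp)(\NN\fp)^{-\sigma/4}\right).
$$
Every $\chi(\fp)$ is $\pm1$, so all these products are positive, and we may keep only the trivial character. For $0\le x\le1$ we have $\log(1+x)\ge x\log2$, and for $\fp\in T$ we have $(\NN\fp)^{-\sigma/4}\ge \exp(-1/4)(\NN\fp)^{-1/4}$. Since $\exp(-1/4)\log2>1/2$, the product for the trivial character is at least $\exp(\Sigma(T)/2)$. We conclude by \eqref{class}.
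\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $Q$ denote the lower bound in the theorem. If $Q\le1$, we take $\fz=\OO_K$; the curve $y^{2}=x^{3}-x$ shows that $e(K,S)\ge1$. So we assume that $Q>1$. Then the right-hand side in Lemma \ref{count} is at least $2$, whence
\begin{equation}\label{low}
\sum_{\fm\in\MM}(\NN\fm)^{-\sigma/4}\ge\frac{\exp(\Sigma(T)/2)}{4^{d}D}.
\end{equation}
In particular, $\MM$ is not empty.

Let $\nu$ be the largest size of a fibre of the map $\fm\mapsto\fz(\fm)$ on $\MM$, and let $\fz$ be an ideal whose fibre has this size. By \eqref{z} and \eqref{zeta},
$$
\sum_{\fm\in\MM}(\NN\fm)^{-\sigma/4}\le B^{\sigma}\sum_{\fm\in\MM}(\NN\fz(\fm))^{-\sigma}
\le B^{2}\,\nu\,\zeta_K(\sigma)\le 441^{d}D^{3}(2\log Y)^{d}\,\nu.
$$
We compare this with \eqref{low}. As $4\cdot441\cdot2<3600$, we obtain $\nu\ge Q$.

The $\nu$ curves $E_\fm$ with $\fm\in\MM$ and $\fz(\fm)=\fz$ have good reduction outside $S$, and no two of them are isogenous over $\bar\Q$. Hence $e(K,S)\ge Q$. Finally, \eqref{z} gives $\NN\fz\le B\,\NN(T)^{1/4}$. This proves Theorem \ref{main2}.

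\section{The case of ring class fields}
We now take $K=K_n$ as in Proposition \ref{ring}, with $d=2\cdot3^{n-1}$ large.

\subsection{Choice of the primes}
\begin{proposition}\label{final}
For every sufficiently large $n$, there is a set $S$ of places of $K_n$, including the infinite and the ramified places, such that
$$
e(K_n,S)\ge d^{\,d},
$$
while
$$
|S|\ll d(\log d)^{2}\log\log d,\qquad \log(D\,\NN(S))\ll d(\log d\,\log\log d)^{2}.
$$
\end{proposition}
\begin{proof}
Put
$$
y=(48\log d\,\log\log d)^{2},\qquad Y=y^{2},
$$
so that $\log y\sim2\log\log d$ as $d\to\infty$. Let $T$ be the set of primes of $K$ above the primes $p\equiv2\pmod3$ with $5\le p\le y$. By Proposition \ref{ring} (ii), their norms are at most $Y$. The prime number theorem in arithmetic progressions gives
$$
\Sigma(T)=\frac d2\sum_{\substack{5\le p\le y\\ p\equiv2\ (\mathrm{mod}\ 3)}}\frac1{\sqrt p}
\sim\frac d2\cdot\frac{\sqrt y}{\log y}\sim12\,d\log d .
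$$
Let $\fz$ and $S$ be given by Theorem \ref{main2}. The set $S$ contains the primes above $3$, hence all the ramified places. By Proposition \ref{ring} (iii),
$$
\log e(K,S)\ge\tfrac12\Sigma(T)-4d\log(3d)-d\log(3600\log Y)=(2+o(1))\,d\log d.
$$
This proves the first inequality for large $n$.

Next, we have $\log\NN(T)\le d\sum_{p\le y}\log p\ll dy$ and $\log D\le d\log(3d)\ll dy$. The bound in Theorem \ref{main2} then gives $\log\NN\fz\ll dy$. Therefore
$$
\log(D\,\NN(S))\le\log D+d\log 6+\log\NN(T)+\log\NN\fz\ll dy,
$$
which is the last inequality.

It remains to count $S$. There are $d/2$ infinite places, and at most $d\,\pi(y)$ places above the primes $p\le y$. Every other member of $S$ divides $\fz$ and has norm greater than $y$. Hence
$$
|S|\le \frac d2+d\,\pi(y)+\frac{\log\NN\fz}{\log y}\ll\frac{dy}{\log y}\ll d(\log d)^{2}\log\log d. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
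Let $C_0\ge1$ be an absolute constant which is valid in both upper bounds of Proposition \ref{final}.

For (i), let $d$ be the largest number of the form $2\cdot3^{n-1}$ with
$$
C_0\,d(\log d)^{2}\log\log d\le s.
$$
Then $|S|\le s$, and for large $s$ also $\log D\le d\log(3d)\le s$. By the maximality of $d$, we have $d(\log d)^{2}\log\log d\gg s$. Since $d\le s$, it follows that
$$
\log e(K_n,S)\ge d\log d\gg\frac{s}{\log s\,\log\log s}.
$$

For (ii), let $d$ be the largest number of the same form with
$$
C_0\,d(\log d\,\log\log d)^{2}\le\log X.
$$
Then $D\,\NN(S)\le X$ and $d\le\log X$, and the same reasoning gives
$$
\log e(K_n,S)\ge d\log d\gg\frac{\log X}{\log\log X\,(\log\log\log X)^{2}}.
$$
This completes the proof of Theorem \ref{main1}.

\section{The case of bounded root discriminant}\label{bounded}
In this section we prove Theorem \ref{main3}. Let $K$ and $T$ satisfy \eqref{tower}, and take $\fz$ and $S$ from Theorem \ref{main2}. Then
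$$
\log e(K,S)\ge\tfrac12\Sigma(T)-4\log D-d\log(3600\log Y)\ge d.
$$
We have $\Sigma(T)\le|T|\le d\,\pi(Y)$, so \eqref{tower} forces $\log D\ll_Yd$. Also $\log\NN(T)\ll_Yd$, and hence $\log\NN\fz\ll_Yd$. It follows that $|S|\ll_Yd$.

The ramified primes divide $\mathfrak D_{K/\Q}$, so there are at most $\log D/\log2$ of them. Adding them to $S$ does not decrease $e(K,S)$. Thus both $|S|$ and $\log D$ are at most $s=C_1d$, where $C_1$ depends only on $Y$. Theorem \ref{main3} follows with $c'=1/C_1$.

\begin{remark}
{\rm
We do not know fields of unbounded degree which satisfy \eqref{tower} for a fixed $Y$. The following two comments are not used in any proof.

Ihara's inequality \cite{Ih}, which assumes the generalized Riemann hypothesis, bounds the sum of $\log\NN\fp/(\sqrt{\NN\fp}-1)$ along a tower in terms of $\log D$. It does not exclude \eqref{tower}, because the weight $(\NN\fp)^{-1/4}$ decreases more slowly.

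The Golod--Shafarevich constructions (see \cite{HMR,Sa}) keep the residue degrees of about $t$ prescribed primes at most $2$ by letting a constant multiple of $\sqrt t$ primes ramify. For the first $t$ primes they guarantee $\Sigma(T)/d$ of the order $\sqrt{t/\log t}$, while $(\log D)/d$ is of the order $\sqrt t\,\log t$. So they miss \eqref{tower} by a factor of the order $(\log t)^{3/2}$.
}
\end{remark}

\end{document}
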